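\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\g}{\mathbf g}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathbb M}
\newcommand{\pd}{\dot\partial}
\newcommand{\gr}{\operatorname{gr}}
\begin{document}

\title{Exact Models of Finsler and Lagrange Geometries\\ in Einstein and String Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vacaru proposed to model Finsler--Lagrange geometries by solutions of the Einstein and string equations. His models reproduce the canonical nonlinear connection up to auxiliary polarization functions, and he calls a model exact when these functions equal one. We determine the dimensions in which exact models always exist.

In four dimensions they exist in every spacetime. Any smooth nonlinear connection of type $2+2$ is realized exactly by any given smooth metric, along an arbitrary arc of the base and for an arbitrary compact set of velocities over it. No symmetry or analyticity is assumed.

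In dimension $2n\geq 6$ the opposite holds. If a Finsler or Lagrange function has an exact model in Einstein or string gravity, its Taylor coefficients are algebraically dependent. A generic function therefore has no exact model on any open set, whatever the signature or cosmological constant.
\end{abstract}

\tableofcontents

\section{Introduction}

This article asks when a Finsler or Lagrange geometry can be modelled exactly by a solution of the gravitational field equations.

A regular Lagrangian $L(x,y)$ on an $n$--dimensional manifold determines a nonlinear connection (N--connection) $N^L$ on the tangent bundle. A metric $\g$ in the $2n$ variables $(x,y)$ also determines one, $N(\g)$, through its off--diagonal coefficients. The central thesis of Vacaru's survey \cite{V} is that Finsler--Lagrange structures occur in this way inside ordinary Einstein and string gravity. In Section 5 of \cite{V} the two connections are related by
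\[
N^a_i(\g)=\eta^a_i\,(N^L)^a_i\qquad\text{(no summation)},
\]
and the model is called exact if $\eta^a_i=1$ can be reached. Whether it can be reached is left undecided. Without this condition the relation says little, since the $\eta^a_i$ may be defined as quotients, as they are in the Schwarzschild example of \cite{V}.

Four lines of earlier work bear on the question.
\begin{enumerate}
\item The models of \cite{V} are built from an ansatz with a Killing vector. Later papers introduce Finsler variables for general metrics by frame transformations \cite{V2,V3}; see \cite{V4} for the present state of that programme. We know of no result there that solves $N(\g)=N^L$ for an arbitrary $L$, or that obstructs it.

\item The closest existence theorem is due to Grant and Vickers \cite{GV}. They showed by Cartan--K\"ahler theory that an analytic four--metric is locally block diagonal, which is the case $N=0$. They observed that every covector is characteristic for this problem, and they found the hidden curvature constraint that we use below. The smooth diagonalization of three--metrics is due to DeTurck and Yang \cite{DY}.

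\item Nash--Moser iteration for equations of real principal type was developed for isometric embeddings \cite{BGY,GY,NM}. Long \cite{Long} has recently combined it with a fixed flat reference solution and rescaling. We follow this general strategy, after removing the degeneracy of our system. The linear estimate is proved here in full. It uses H\"ormander's multiplier \cite{Ho} and the familiar device of an absorbing term.

\item For the obstruction we linearize by K\"ahler differentials, as in Johnson's work on differential algebra \cite{J}, and use a standard argument on characteristic varieties of filtered modules.
\end{enumerate}

Our answer is that every Finsler or Lagrange geometry has exact models if $n=2$, while a generic one has none if $n\ge3$. Theorem \ref{A} prescribes an arbitrary curved N--connection in any smooth four--metric. Its domain can contain all directions over a given arc. Theorem \ref{B} excludes all solutions of the field equations in higher dimensions, with no restriction to an ansatz. It also shows that, for generic Lagrangians with $n=2$, the vertical metric cannot be prescribed as well, even up to a conformal factor.

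Throughout, ``smooth'' means $C^\infty$, and the field equations are those of the Levi--Civita connection.

Section 2 fixes the geometry and states the results. Section 3 constructs the four--dimensional models. Section 4 proves the obstruction. Section 5 discusses the consequences and what remains open.

\section{Nonholonomic Splittings and Exact Models}

\subsection{N--connections and d--metrics}

Write $u=(x^i,y^a)$ and $\pd_a=\partial/\partial y^a$. An \textbf{N--connection} is a complement to the fibres $x=\mathrm{const}$. It is spanned by $e_i=\partial/\partial x^i-N^a_i\pd_a$, and its curvature is given by
\[
[e_i,e_j]=\Omega^a_{ij}\pd_a,\qquad \Omega^a_{ij}=e_jN^a_i-e_iN^a_j .
\]
A metric that is nondegenerate on the fibres has a unique expression
\begin{equation}\label{dm}
\g=g_{ij}\,dx^idx^j+h_{ab}\,(dy^a+N^a_idx^i)(dy^b+N^b_jdx^j).
\end{equation}
This defines $N(\g)$. We say that $\g$ \textbf{models $N$ exactly} if $N(\g)=N$. The condition is invariant under fibre--preserving diffeomorphisms and under conformal changes of $\g$.

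The definition in \cite{V} also asks that $g_{ij}$ and $h_{ab}$ be obtained from the Hessian of $L$ by changes of frame. This is pointwise linear algebra, and it can be done locally whenever the signatures agree. (The two blocks of a Lorentzian metric have different signatures, so there a sign must be changed in one block.) The only differential condition is $N(\g)=N^L$.

Put $\Omega_{aij}=h_{ab}\Omega^b_{ij}$ and $\nabla_a=\nabla_{\pd_a}$. The Koszul formula gives
\begin{gather}
\nabla_ae_i=B_{aik}g^{kl}e_l+A_{iac}h^{cd}\pd_d,\label{AB}\\
B_{aij}=\tfrac12(\pd_ag_{ij}-\Omega_{aij}),\qquad
A_{iab}=\tfrac12(e_ih_{ab}-h_{cb}\pd_aN^c_i-h_{ac}\pd_bN^c_i).\notag
\end{gather}
Let $R_{abij}=\g(\nabla_a\nabla_be_i-\nabla_b\nabla_ae_i,e_j)$. Using $\g(\nabla_a\nabla_be_i,e_j)=\pd_aB_{bij}-\g(\nabla_be_i,\nabla_ae_j)$, we obtain the Ricci equation of the fibres:
\begin{align}
R_{abij}&=-\tfrac12(\pd_a\Omega_{bij}-\pd_b\Omega_{aij})-Q_{abij},\label{ric}\\
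Q_{abij}&=g^{kl}(B_{bik}B_{ajl}-B_{aik}B_{bjl})+h^{cd}(A_{ibc}A_{jad}-A_{iac}A_{jbd}).\notag
\end{align}
It contains no second derivatives of $g_{ij}$ or $h_{ab}$. Both proofs depend on this fact.

We write a covector as $\xi=(\alpha,\beta)$, with $\alpha_i=\xi(e_i)$ and $\beta_a=\xi(\pd_a)$, and set
\begin{equation}\label{p}
p_{ia}(\xi)=B_{aik}g^{kl}\alpha_l-A_{iac}h^{cd}\beta_d .
\end{equation}

\subsection{Lagrange and Finsler spaces}

On a tangent bundle we identify horizontal and vertical indices. A \textbf{regular Lagrangian} has nondegenerate Hessian $\gamma_{ab}=\frac12\pd_a\pd_bL$. Its semispray $S$ and its canonical N--connection are defined by \cite{MA}
\begin{equation}\label{spray}
S=y^i\frac{\partial}{\partial x^i}-2G^a\pd_a,\qquad S(\pd_bL)=\frac{\partial L}{\partial x^b},\qquad (N^L)^a_i=\pd_iG^a .
\end{equation}
In the \textbf{Finsler case} $L=F^2$ satisfies $CL=2L$, where $C=y^a\pd_a$, and then $S=y^ie_i$. Here $\gamma$ may have any signature, and we work near a point with $y^1\neq0$.

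In the Lagrange case we call all partial derivatives $\partial^IL$ \textbf{free}, including $L$ itself. In the Finsler case the free derivatives are those not involving $\pd_1$; homogeneity determines the others. We call $L$ \textbf{transcendental at} $u_0$ if the values of its free derivatives at $u_0$ are algebraically independent over $\Q$.

\subsection{Einstein and string equations}

We consider any system of the form
\begin{equation}\label{E}
\mathrm{Ric}=\mathcal F_1(\Psi),\qquad \Box\Psi=\mathcal F_2(\Psi,\nabla\Psi,\mathrm{Riem}).
\end{equation}
Here $\Psi$ is a finite, possibly empty, collection of tensor fields. The $\mathcal F_j$ are finite real linear combinations of contracted tensor products of their arguments, $\g$ and $\g^{-1}$.

This includes $\mathrm{Ric}=\lambda\g$. It also includes the leading--order string equations for a metric, a dilaton $\Phi$ and a closed three--form $H$, written in the Einstein frame. For these, let $\Psi$ consist of $H$, $d\Phi$ and the exponentials of $\Phi$ that occur in the equations. The equation for $\Box H$ follows from $dH=0$, the divergence equation for $H$ and the Weitzenb\"ock formula. The others follow from the dilaton equation. By conformal invariance, the choice of frame does not affect exact modelling.

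\subsection{The results}

\begin{theorem}\label{A}
Let $N$ be a smooth N--connection on an open subset of a rank--two vector bundle over a surface. Let $\mathcal K$ be a nonempty compact subset of its domain that projects into a compact embedded arc. Let $(Z,\g)$ be any smooth pseudo--Riemannian four--manifold, let $z\in Z$, and let $T_zZ=H_0\oplus V_0$ be an orthogonal splitting into nondegenerate planes.

Then there are a neighbourhood $O$ of $\mathcal K$ and a smooth open embedding $\varphi:O\to Z$, with $z\in\varphi(O)$, such that $\varphi^*\g$ models $N$ exactly. Its blocks $g_{ij}$ and $h_{ab}$ have the signatures of $H_0$ and $V_0$.
\end{theorem}

For a positive definite Finsler surface one may take for $\mathcal K$ all vectors with $c_1\le F\le c_2$ over an embedded geodesic segment, for any $0<c_1<c_2$.

\begin{theorem}\label{B}
Let $L$ be transcendental at $u_0$.
\begin{enumerate}
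\item[(a)] If $n\ge3$, in either the Lagrange or the Finsler case, no smooth solution of a system \eqref{E} models $N^L$ exactly near $u_0$.
\item[(b)] If $n=2$, in the Lagrange case, no such solution models $N^L$ exactly near $u_0$ with $h_{ab}$ conformal to $\gamma_{ab}$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $n\ge2$. Every $n$--dimensional Finsler space has local exact models in Einstein gravity if and only if $n=2$. For $n\geq3$, a residual set of Finsler metrics on any $n$--manifold, in the compact--open $C^\infty$ topology, has no exact model satisfying \eqref{E} on any open subset of the slit tangent bundle. The same statements hold for regular Lagrangians.
\end{corollary}

\begin{proof}
For $n=2$, apply Theorem \ref{A} to any Einstein space. For $n\ge3$, fix a countable atlas. Finitely many free derivatives at a point can be varied independently by small perturbations of $L$. So the vanishing of a given nonzero rational polynomial in them, at a given point, is a closed nowhere dense condition. Hence a residual set of $L$ is transcendental at all points with rational coordinates and $y^1\ne0$. Every open set contains such a point, and Theorem \ref{B} applies.
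\end{proof}

\section{Exact Models in Four Dimensions}

In this section $i=1,2$ and $a=3,4$. We first solve the equation $N(\varphi^*\g)=N$ stably near the flat metric and $N=0$. An anisotropic rescaling then gives the general case.

\subsection{The linearized equation and its hidden cubic}

Put $\mathbf G=\varphi^*\g$, and form $e_i,g,h,A,B$ from $\mathbf G$. A variation $d\varphi(X)$ of $\varphi$ changes $\mathbf G$ by the Lie derivative $\pounds_X\mathbf G$. Differentiating $\mathbf G(e_i,\pd_a)=0$ shows that $h_{ab}\,\delta N^b_i=(\mathcal LX)_{ia}$, where
\begin{equation}\label{L}
(\mathcal LX)_{ia}=(\pounds_X\mathbf G)(e_i,\pd_a)=e_iX_a+\pd_aX_i-\mathbf G(X,\nabla_{e_i}\pd_a+\nabla_ae_i),
\end{equation}
with $X_i=\mathbf G(X,e_i)$ and $X_a=\mathbf G(X,\pd_a)$.

The symbol $\alpha_iX_a+\beta_aX_i$ is singular for every $\xi$. Put $\tilde\alpha=(\alpha_2,-\alpha_1)$ and $\tilde\beta=(\beta_4,-\beta_3)$. The symbol takes values in the kernel of
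\[
\kappa(E)=\tilde\alpha^i\tilde\beta^aE_{ia}.
\]
We define the real cubic form $P(u,\xi)=\kappa(p(\xi))$.

\begin{lemma}\label{cubic}
There is a third--order differential operator $\mathcal M$, whose coefficients are smooth functions of a finite jet of $\mathbf G$, such that
\[
\mathcal L\mathcal M=P(u,\partial)\,\mathrm{Id}+(\text{terms of order}\le2).
\]
\end{lemma}

\begin{proof}
For a function $f$, let $X(f)$ have components $X_i=e_if$ and $X_a=-\pd_af$. Then $e_iX_a+\pd_aX_i=-[e_i,\pd_a]f$. The bracket is vertical, so $\mathbf G(X(f),[e_i,\pd_a])=-[e_i,\pd_a]f$. Since $\nabla_{e_i}\pd_a=\nabla_ae_i+[e_i,\pd_a]$, the two bracket terms in \eqref{L} cancel. By \eqref{AB},
\begin{equation}\label{Xf}
\mathcal LX(f)=-2\,p(\partial)f .
\end{equation}
Here $p(\partial)$ is obtained from \eqref{p} by replacing $\alpha_l,\beta_d$ with $e_l,\pd_d$.

For any $E_{ia}$ we have
\[
PE_{ia}-p_{ia}\kappa(E)=\tilde\alpha^j\tilde\beta^b\big[(p_{jb}E_{ia}-p_{ib}E_{ja})+(p_{ib}E_{ja}-p_{ia}E_{jb})\big].
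\]
The first bracket is skew in $i,j$, and the second is skew in $a,b$. The right side therefore equals $\alpha_iY_a+\beta_aY_i$, where
\[
Y_a=-\tilde\beta^b(p_{2b}E_{1a}-p_{1b}E_{2a}),\qquad
Y_i=-\tilde\alpha^j(p_{i4}E_{j3}-p_{i3}E_{j4}).
\]
These expressions are quadratic in $\xi$ and linear in $E$. Let $Y(\partial)$ and $\kappa(\partial)$ be second--order operators with these symbols, and put
\[
\mathcal ME=Y(\partial)E+X\big(-\tfrac12\kappa(\partial)E\big).
\]
By \eqref{Xf}, $\mathcal L\mathcal M$ has order three and symbol $P\,\mathrm{Id}$.
\end{proof}

\subsection{A flat reference configuration}

\begin{lemma}\label{flat}
Let $\g_0$ be a constant block diagonal metric on $\R^2\times\R^2$. There is a smooth map $\varphi_0(u)=u+O(|u|^2)$ such that $N(\varphi_0^*\g_0)$ vanishes to infinite order at $0$, and the cubic $P_0=P(0,\cdot)$ satisfies $\nabla P_0(\xi)\ne0$ for all $\xi\ne0$.
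\end{lemma}

\begin{proof}
\emph{Choice of $A$ and $B$.} Consider the eight--dimensional space of arrays $A_{iab}$, $B_{aij}$ that are symmetric and trace--free in their last two indices. We seek a real point of it at which $Q:=Q_{3412}$ vanishes and $P$ is nonsingular.

Complexify, and take null bases with $g^{12}=h^{34}=1$. A change of bases multiplies $Q$ and $P$ by nonzero constants and changes $\xi$ linearly. In these bases
\begin{align*}
Q&=B_{411}B_{322}-B_{311}B_{422}+A_{144}A_{233}-A_{133}A_{244},\\
P&=\beta_4(B_{311}\alpha_2^2-B_{322}\alpha_1^2)-\beta_3(B_{411}\alpha_2^2-B_{422}\alpha_1^2)\\
&\quad-\alpha_2(A_{133}\beta_4^2-A_{144}\beta_3^2)+\alpha_1(A_{233}\beta_4^2-A_{244}\beta_3^2).
\end{align*}
Take $B_{311}=B_{422}=A_{144}=A_{233}=1$ and the other four entries zero. Then $Q=0$, and $P=\sum_{j\in\mathbb Z/4}t_j^2t_{j+1}$ with $t=(\alpha_1,\beta_3,\alpha_2,\beta_4)$.

At a critical point of $P$, the monomials $m_j=t_j^2t_{j+1}$ satisfy $2m_j+m_{j-1}=0$, so they all vanish. Then $0=t_j^2\,\partial P/\partial t_{j+1}=t_j^4$. Thus the discriminant of $P$ does not vanish identically on the complex quadric $Q=0$.

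The real form $Q$ is nondegenerate. It is indefinite, because reversing the signs of $B_{3ij}$ and $A_{1ab}$ reverses its sign. Its real zeros are therefore Zariski dense in the complex quadric, and one of them has nonzero discriminant. Fix such a real $(A,B)$.

\emph{Formal solution.} Every first jet of a metric is obtained from a constant metric by a quadratic change of coordinates. So we can choose a quadratic $\varphi$ for which $\mathbf G=\varphi^*\g_0$ has, modulo $O(|u|^2)$, diagonal blocks $g_{ij}+2B_{aij}y^a$ and $h_{ab}+2A_{iab}x^i$ and no off--diagonal block. Put $E_{ia}=\mathbf G_{ia}=h_{ab}N_i^b$.

In the rest of this proof $\kappa(\partial)$, $p_0(\partial)$ and $P_0(\partial)$ have their coefficients frozen at $0$. We use the following fact. If $E$ is a homogeneous polynomial of degree $k$ with $\kappa(\partial)E=0$, then
\begin{equation}\label{poinc}
E_{ia}=\partial_iY_a+\pd_aY_i
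\end{equation}
for some $Y$ homogeneous of degree $k+1$. Indeed, the Poincar\'e lemma in $y$ gives $\partial_1E_{2a}-\partial_2E_{1a}=\pd_a\psi$. Choose $Y_i$ with $\partial_1Y_2-\partial_2Y_1=\psi$. Then $E_{ia}-\pd_aY_i$ is closed in $x$, which gives $Y_a$.

Since $\mathbf G$ is flat, \eqref{ric} at $0$ reads $0=\frac12\kappa(\partial)E(0)-Q$. Hence the quadratic part of $E$ has the form \eqref{poinc}, and a cubic correction of $\varphi$ removes it.

Now suppose that $E=E_k+O(|u|^{k+1})$, with $E_k$ homogeneous of degree $k\ge3$. The operator $P_0(\partial)$ maps homogeneous polynomials of degree $k+1$ onto those of degree $k-2$, since its adjoint is multiplication by $P_0$. Choose $f$ of degree $k+1$ with $2P_0(\partial)f=\kappa(\partial)E_k$. Then $E_k-2p_0(\partial)f$ has the form \eqref{poinc} for some $Y$.

Compose $\varphi$ with $u\mapsto u+X(f)-Y$. By \eqref{Xf}, the linear part of this change removes $E_k$. The nonlinear part is $O(|u|^{2k-2})$, and $2k-2\ge k+1$. The correction is $O(|u|^k)$, so it preserves the second jet of $\varphi$, and hence $P_0$. These corrections converge formally, and Borel's theorem gives $\varphi_0$.
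\end{proof}

\subsection{A tame inverse}

Let $\mathbb T=\R^4/(8\mathbb Z)^4$, with Sobolev norms $\|\cdot\|_s$, and let $\Lambda=(1-\Delta)^{1/2}$. Denote by $U_r$ the ball of radius $r$ about $0$. Fix a smooth $\chi\ge0$ on $\mathbb T$ whose zero set is $\overline U_1$.

Let $a=(a_I)_{|I|\le3}$ be smooth real matrix functions that are scalar for $|I|=3$. Put
\[
\mathcal T_a=P_0(\partial)+\sum a_I\partial^I+\chi\Lambda^3\chi .
\]

\begin{lemma}\label{tame}
There are $k_0$ and $\delta_0>0$ such that $\mathcal T_a$ is bijective on $C^\infty(\mathbb T,\R^4)$ whenever $\|a\|_{C^{k_0}}<\delta_0$. For all integers $s\ge2$,
\begin{equation}\label{est}
\|v\|_{s+1}\le C_s\big(\|\mathcal T_av\|_{s-1}+\|a\|_{C^{s+3}}\|\mathcal T_av\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the basic estimate.} Let $P=P_0+\sum_{|I|=3}a_I\xi^I$, and consider
\[
\mathcal T=P(u,\partial)+\chi\Lambda^3\chi+\epsilon\Lambda^4+\mathcal B,\qquad 0\le\epsilon\le1,
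\]
where $\mathcal B$ is a matrix pseudodifferential operator of order two. We claim that
\begin{equation}\label{basic}
\|v\|_1\le C(\|\mathcal Tv\|_{-1}+\|v\|_0).
\end{equation}
The constant depends only on the size of the system and on a bound for a fixed seminorm of the symbol of $\mathcal B$. The threshold $\delta_0$ depends on neither.

Take $\psi\in C_c^\infty(U_3)$ equal to $1$ on $U_2$, and put $b=\psi(u)\,u\cdot\nabla P_0(\xi)/|\xi|^2$. On $U_2$ the Poisson bracket is $\{P_0,b\}=|\nabla P_0|^2/|\xi|^2$. So $\{P,b\}\ge c|\xi|^2$ there, with $c>0$, if $\delta_0$ is small.

Let $\mathcal R$ be a scalar operator of order zero with principal symbol $e^{mb}$, where $m>0$ will be chosen below. Put $w=\mathcal Rv$. We estimate the terms of $\operatorname{Re}\langle\mathcal R\mathcal Tv,w\rangle$, allowing errors of size $C_m\|v\|_{1/2}^2$.
\begin{itemize}
\item The principal part of $P(u,\partial)$ is skew. So $\operatorname{Re}\langle(P(u,\partial)+\mathcal B)w,w\rangle\ge-C_1\|w\|_1^2$, with $C_1$ independent of $m$. The commutator $[\mathcal R,\mathcal B]$ has order one.
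\item The commutator $[\mathcal R,P(u,\partial)]$ has principal symbol $m\{P,b\}e^{mb}$.
\item The term $\chi\Lambda^3\chi$ contributes $\|\chi w\|_{3/2}^2$. Indeed, $\mathcal R^*[\mathcal R,\chi\Lambda^3\chi]$ has order two and purely imaginary principal symbol.
\item By G\aa rding's inequality, the term $\epsilon\Lambda^4$ contributes at least $-C_m\|v\|_0^2$.
\end{itemize}
For every $t>0$ we have $\|\chi w\|_{3/2}^2\ge t\|\chi w\|_1^2-C_t\|w\|_0^2$. Also, $\chi$ has a positive lower bound outside $U_2$. Choose first $m$ and then $t$ so large that
\[
m\{P,b\}+t\chi^2|\xi|^2\ge(C_1+2)|\xi|^2\quad\text{on }\mathbb T .
\]
G\aa rding's inequality now gives $\operatorname{Re}\langle\mathcal R\mathcal Tv,w\rangle\ge\|w\|_1^2-C\|v\|_{1/2}^2$. Ellipticity of $\mathcal R$ and interpolation yield \eqref{basic}. Only a fixed number of derivatives of $a$ and of the symbol of $\mathcal B$ have been used. We take $k_0\ge5$ larger than this number.

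\emph{Step 2: higher norms.} Put $\mathcal T_a^\epsilon=\mathcal T_a+\epsilon\Lambda^4$. Differentiate $\mathcal T_a^\epsilon v$ to obtain a system for $(\partial^Iv)_{|I|=s}$. We place three kinds of terms in $\mathcal B$:
\begin{itemize}
\item those with undifferentiated lower--order coefficients;
\item those with one derivative on a third--order coefficient;
\item the commutators $[\partial^I,\chi\Lambda^3\chi]$. These have order $s+2$, so modulo smoothing operators they are second--order operators applied to $(\partial^Jv)_{|J|=s}$.
\end{itemize}
The relevant seminorm of $\mathcal B$ is then bounded by a constant depending only on $s$.

The remaining terms have the form $\partial^ja\,\partial^kv$, with $k\le s+1$ and $j+k\le s+3$. If $k=s+1$, the $H^{-1}$ norm of such a term is at most $C\|a\|_{C^3}\|v\|_s$. If $k\le s$, interpolation bounds its $L^2$ norm by $C_s(\|a\|_{C^3}\|v\|_s+\|a\|_{C^{s+3}}\|v\|_0)$. Apply \eqref{basic} and absorb $\|v\|_s$ by interpolation. Uniformly in $\epsilon$, this gives
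\begin{equation}\label{high}
\|v\|_{s+1}\le C_s\big(\|\mathcal T_a^\epsilon v\|_{s-1}+(1+\|a\|_{C^{s+3}})\|v\|_0\big).
\end{equation}

\emph{Step 3: invertibility.} We claim that $\|v\|_0\le C\|\mathcal T_a^\epsilon v\|_1$ when $\delta_0$ and $\epsilon$ are small. If not, \eqref{high} with $s=2$ and Rellich's theorem give $v\in H^3$ with $\|v\|_0=1$ and $\mathcal T_0v=0$. Pairing with $v$ shows that $\chi v=0$. Then $v$ is supported in $\overline U_1$ and satisfies $P_0(\partial)v=0$. The Fourier transform on $\R^4$ gives $v=0$, a contradiction.

For small $\epsilon>0$, the operator $\mathcal T_a^\epsilon$ is elliptic of index zero and injective, hence bijective on $C^\infty$. The uniform estimates allow us to let $\epsilon\to0$. This proves bijectivity and \eqref{est}.
\end{proof}

\subsection{Stability and the proof of Theorem \ref{A}}

We use two theorems of Hamilton \cite[II.3.1.1 and III.1.1.3]{Ha} on tame Fr\'echet spaces. First, a continuous tame family of inverses of a smooth tame family of linear maps is itself smooth tame. Second, a smooth tame map whose derivative has a smooth tame family of right inverses is locally surjective at every point, and hence open.

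Choose coordinates on $Z$, centred at $z$, in which $\g(z)=\g_0$ is block diagonal with respect to $H_0\oplus V_0$. Take $\varphi_0$ from Lemma \ref{flat}, and consider
\[
\Theta(\varphi,\g')=\big(N(\varphi^*\g'),\,\g'\big).
\]
Here $\varphi$ is a smooth map on $\overline U_r$, and $\g'$ is a smooth metric on a fixed closed ball containing $\varphi_0(\overline U_r)$ in its interior. The map $\Theta$ is smooth tame near $(\varphi_0,\g_0)$.

Rescale $U_r$ to $U_1$ and multiply $\mathcal L\mathcal M$ by $r^3$. At $(\varphi_0,\g_0)$, the resulting coefficients tend to those of $P_0(\partial)$ in $C^\infty(\overline U_1)$ as $r\to0$. Extend the differences to $\mathbb T$ by a tame linear extension operator \cite{Se}, and call them $a$. For a small fixed $r$, Lemma \ref{tame} applies throughout a neighbourhood $\mathcal U$ of $(\varphi_0,\g_0)$. Shrink $r$ and $\mathcal U$ so that every $\varphi$ in it is an embedding and the blocks of $\varphi^*\g'$ keep their signatures.

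The family $\mathcal T_a^{-1}$ is tame by \eqref{est} and continuous by the resolvent identity. It is therefore smooth tame. The output of $\chi\Lambda^3\chi$ vanishes on $\overline U_1$. So extending the right--hand side, applying $\mathcal T_a^{-1}$, restricting, and applying $\mathcal M$ gives a smooth tame right inverse of $\mathcal L$. The derivative of $\Theta$ is triangular, so it too has such a right inverse. Thus $\Theta$ is open on $\mathcal U$.

Let $N_\rho$ be obtained from $N(\varphi_0^*\g_0)$ by multiplying it by a standard cutoff that is $0$ on $U_\rho$ and $1$ outside $U_{2\rho}$. Since $N(\varphi_0^*\g_0)$ vanishes to infinite order at $0$, we have $N_\rho\to N(\varphi_0^*\g_0)$ in $C^\infty$ as $\rho\to0$. For a small fixed $\rho$ there is therefore $(\varphi_1,\g_0)\in\mathcal U$ with $N(\varphi_1^*\g_0)=N_\rho$. Openness at this point gives the following statement.

\begin{quote}
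$(*)$ If $\g_\epsilon\to\g_0$ and $N_\epsilon\to0$ in $C^\infty$ on compact sets, then for small $\epsilon$ there are embeddings $\varphi_\epsilon\to\varphi_1$ with $N(\varphi_\epsilon^*\g_\epsilon)=N_\epsilon$ on $U_\rho$.
\end{quote}

Now let $N$ and $\mathcal K$ be as in the theorem. Identify a neighbourhood of the arc with $\R^2$, so that the arc lies in $x^2=0$, and trivialize the bundle there. Multiply $N$ by a compactly supported cutoff equal to $1$ near $\mathcal K$. The field $e_1$ is then complete. Transporting the fibre coordinates along it from $x^1=0$ makes $N_1^a=0$.

Choose $u_*\in\mathcal K$ and introduce coordinates $\bar u$ by
\[
x^1=x^1_*+R\,\bar x^1,\qquad x^2=\epsilon\,\bar x^2,\qquad y=y_*+R\,\bar y .
\]
The position of $\mathcal K$ in these coordinates does not depend on $\epsilon$. Fix $R$ so large that $\mathcal K\subset U_\rho$. There is a fixed neighbourhood $O\subset U_\rho$ of $\mathcal K$ on which the cutoff equals $1$ for all $\epsilon\le1$. The new coefficients of the connection are
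\[
(N_\epsilon)_1^a=0,\qquad (N_\epsilon)_2^a=\frac\epsilon R\,N_2^a(x^1_*+R\bar x^1,\ \epsilon\bar x^2,\ y_*+R\bar y).
\]
They tend to zero in $C^\infty$ on compact sets.

On $Z$, pull $\g$ back by $\zeta\mapsto\epsilon(\zeta-\varphi_1(0))$ and divide by $\epsilon^2$. The resulting metrics $\g_\epsilon$ tend to $\g_0$. Statement $(*)$ now gives the required embedding. Since $0\in O$ and $\varphi_\epsilon\to\varphi_1$ in $C^1$, the set $\varphi_\epsilon(O)$ contains $\varphi_1(0)$ for small $\epsilon$. This point corresponds to $z$. \qed

\section{The Obstruction in Higher Dimensions}

Suppose, contrary to Theorem \ref{B}, that $L$ is transcendental at $u_0$ and that a solution of \eqref{E} models $N^L$ exactly. We shall derive a linear differential equation for the variation of $L$ alone, which transcendence forbids.

\subsection{Linearization over a differential field}

Replace all functions by their Taylor series at $u_0$. Let $\Bbbk$ be the field generated over $\Q$ by the coordinate functions and the finitely many constants in \eqref{E}. Let $K$ be the field generated over $\Bbbk$ by all derivatives of $L$, $g_{ij}$, $h_{ab}$ and the components of $\Psi$. Both are subfields of the fraction field of $\R[[u-u_0]]$.

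Let $\M$ be the $K$--vector space of K\"ahler differentials of $K/\Bbbk$, with universal derivation $\delta$. The coordinate derivatives extend to $\M$ and commute with $\delta$ \cite{J}. Thus $\M$ is a module over the ring $D=K[\partial]$ of differential operators, and applying $\delta$ to an identity gives its usual linearization. In characteristic zero, the span of $\delta z_1,\dots,\delta z_r$ has dimension $\operatorname{tr.deg}_\Bbbk\Bbbk(z_1,\dots,z_r)$. Put $\ell=\delta L$.

\begin{lemma}\label{free}
No nonzero operator in $D$ that involves only free derivatives annihilates $\ell$. Consequently $L$ and $\varrho=y^i\Omega^j_{ij}$ are nonzero in $K$.
\end{lemma}

\begin{proof}
Suppose that such an operator $\mathcal P$ exists. Then the operators $\partial^J\mathcal P$, with $J$ free, also annihilate $\ell$, and they are linearly independent over $K$. So the transcendence degree over $\Bbbk$ of the free derivatives of order $\le s$ falls short of their number by an amount that tends to infinity with $s$.

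But these series are algebraically independent over $\Q$, because their constant terms are. The shortfall is therefore at most $\operatorname{tr.deg}_\Q\Bbbk<\infty$, a contradiction.

It follows that the free derivatives are algebraically independent over $\Bbbk$. Now $\varrho$ is a rational function of them and of $y$. It is not the zero function, since for a Riemannian Lagrangian it equals $\pm\mathrm{Ric}(y,y)$.
\end{proof}

Linearizing \eqref{spray} gives $4\gamma_{ab}\,\delta G^a=S\pd_b\ell-\partial\ell/\partial x^b$. Using $[\pd_b,S]=\partial/\partial x^b-2N^a_b\pd_a$, we obtain
\begin{equation}\label{dN}
\delta N^a_i=\tfrac14\pd_i\big(\gamma^{ab}(\pd_b\sigma-2e_b\ell)\big),\qquad \sigma=S\ell .
\end{equation}
In the Finsler case $C\ell=2\ell$ and $C\sigma=3\sigma$.

Let $w$ be $3$ or $4$; it will be chosen below. Assign weights as follows:
\begin{itemize}
\item weight $0$ to $\ell$;
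\item weight $w$ to $\delta g_{ij}$ and $\delta h_{ab}$;
\item weight $w+1$ to the coordinate components of $\delta\Psi$ and $\delta\mathrm{Riem}$.
\end{itemize}
Each derivative adds one to the weight. Let $\M_s$ be the $K$--span of the derivatives of these generators of weight at most $s$. Then $\gr\M$ is a finitely generated graded module over the polynomial ring $\gr D$.

For a covector $\xi$ with entries in $K$, let $\M(\xi)$ be the quotient of $\gr\M$ by the maximal ideal of $\xi$. Write $[m]_s\in\M(\xi)$ for the class of $m\in\M_s$. This class is zero if $m\in\M_{s-1}$. An operator of order $r$ sends $[m]_s$ to the class of weight $s+r$ obtained by multiplying by its symbol at $\xi$. The classes of the generators span $\M(\xi)$.

Define $T=h\gamma^{-1}$, acting on covectors. By \eqref{dN}, $\delta N\in\M_3$ and
\begin{equation}\label{dN3}
h_{ac}[\delta N^c_i]_3=\tfrac14\,\xi(S)\,\beta_i\,(T\beta)_a\,[\ell]_0 .
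\end{equation}
Put $W=K^n$ in the Lagrange case, and $W=\{\beta:\beta(y)=0\}$ in the Finsler case. The main step is the following.

\begin{lemma}\label{nonchar}
For one of the two values of $w$ there is a covector $\xi=(\alpha,\beta)$, with $\beta\in W$, such that $\M(\xi)=0$.
\end{lemma}

Its proof occupies the next three subsections.

\subsection{Consequences of the field equations}

Assume that $\g^{-1}(\xi,\xi)\ne0$ and $\alpha,\beta\ne0$.

The linearization of the second equation in \eqref{E} contains at most two derivatives of $\delta\g$. At weight $w+3$ it therefore gives $[\delta\Psi]_{w+1}=0$.

The Bianchi identity expresses $\Box\mathrm{Riem}$ through $\nabla^2\mathrm{Ric}$ and terms quadratic in the curvature. Substitute $\mathrm{Ric}=\mathcal F_1(\Psi)$ and linearize. At weight $w+3$ this gives $[\delta\mathrm{Riem}]_{w+1}=0$.

Next let $\theta=[\delta\g]_w$. At weight $w+2$, the formula for the curvature in terms of the metric gives
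\[
\xi_\mu\xi_\rho\theta_{\nu\tau}+\xi_\nu\xi_\tau\theta_{\mu\rho}-\xi_\mu\xi_\tau\theta_{\nu\rho}-\xi_\nu\xi_\rho\theta_{\mu\tau}=0 .
\]
Contract $\mu$ and $\rho$ with a vector on which $\xi$ equals one. This shows that $\theta_{\mu\nu}=\xi_\mu X_\nu+\xi_\nu X_\mu$, with $X_\mu\in\M(\xi)$. In the adapted frame,
\begin{equation}\label{SV}
\begin{gathered}
{}[\delta g_{ij}]_w=\alpha_iX_j+\alpha_jX_i,\qquad [\delta h_{ab}]_w=\beta_aX_b+\beta_bX_a,\\
h_{ac}[\delta N^c_i]_w=\alpha_iX_a+\beta_aX_i .
\end{gathered}
\end{equation}

Finally, linearize \eqref{ric}. Its left side has class zero at weight $w+1$. Its right side consists of first--order operators applied to $\delta g$, $\delta h$, $\delta N$, together with
\[
(\mathcal S\,\delta N)_{abij}=-\tfrac12\pd_a\big(h_{bc}(e_j\delta N^c_i-e_i\delta N^c_j)\big)-(a\leftrightarrow b).
\]
We shall contract the indices $a,b,i,j$ with vectors $v,v',q,q'$ such that
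\begin{equation}\label{test}
\beta(v)=\alpha(q)=0,\qquad \beta(v')=\alpha(q')=1 .
\end{equation}
After this contraction, the symbol of $\mathcal S$ sends an array $\nu^c_i$ to $\frac12h_{ac}\nu^c_i\,v^aq^i$.

\subsection{The case where $T$ is not scalar on $W$}

Suppose that $T\beta$ is not proportional to $\beta$ for some $\beta\in W$, and hence for generic $\beta\in W$. This can happen only in part (a), so $n\ge3$. Take $w=4$.

Then $[\delta N]_4=0$, so \eqref{SV} gives an $f\in\M(\xi)$ with
\[
[\delta g_{ij}]_4=\alpha_i\alpha_jf,\qquad[\delta h_{ab}]_4=-\beta_a\beta_bf .
\]
It follows that
\[
[\delta B_{aij}]_5=\tfrac12\beta_a\alpha_i\alpha_jf,\qquad[\delta A_{iab}]_5=-\tfrac12\alpha_i\beta_a\beta_bf .
\]
Take the linearization of \eqref{ric} at weight $5$ and contract as in \eqref{test}. The terms containing $\delta h\cdot\Omega$ cancel by skew symmetry. In $\delta Q_{abij}$ only $\delta B_{bjl}$ and $\delta A_{jbd}$ survive, and they give $-\frac12p_{ia}q^iv^af$. Together with \eqref{dN3}, this yields
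\begin{equation}\label{key1}
p(q,v)\,f+\tfrac14\,\xi(S)\,\beta(q)\,(T\beta)(v)\,[\ell]_0=0\qquad(q\in\ker\alpha,\ v\in\ker\beta).
\end{equation}

We claim that, for some $\alpha\neq0$ and some nonzero $\beta\in W$, the bilinear forms $p$ and $\beta\otimes T\beta$ are linearly independent on $\ker\alpha\times\ker\beta$.

Suppose not. Fix a generic $\beta\in W$, and let $\alpha$ be independent of $\beta$. Then $\beta\otimes T\beta$ is nonzero on $\ker\alpha\times\ker\beta$, so $p$ is a multiple of it. Hence $p(q,v)=0$ whenever $q\in\ker\alpha\cap\ker\beta$ and $v\in\ker\beta$. Rescaling $\alpha$ separates the two terms of \eqref{p}, and we get
\[
B_{aik}\,v^aq^ig^{kl}\alpha_l=0 .
\]
Fix nonzero $q,v\in\ker\beta$. Since $n\ge3$, the admissible $\alpha$ span the annihilator of $q$. So the vector $B_{aik}v^aq^ig^{kl}$ is a multiple of $q^l$. It depends linearly on $q$, so the multiple is the same for all $q\in\ker\beta$. Therefore $B_{aij}v^a$ is symmetric on $\ker\beta$, which means that
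\[
h\big(v,\Omega(q_1,q_2)\big)=0\qquad\text{for all }v,q_1,q_2\in\ker\beta .
\]
This is a Zariski closed condition on $\beta\ne0$, so it holds for every nonzero $\beta\in W$.

Given any vector $q$, there is a nonzero $\beta$ annihilating both $y$ and $q$, again because $n\geq3$. This $\beta$ lies in $W$. Hence $h(q,\Omega(y,q))=0$ for all $q$. The endomorphism $\Omega(y,\cdot)$ is thus skew with respect to $h$, and its trace $\varrho$ vanishes. This contradicts Lemma \ref{free} and proves the claim.

Independence of the two forms is a Zariski open condition on $K^n\times W$. So are the conditions $\xi(S)\ne0$ and $\g^{-1}(\xi,\xi)\ne0$, and each of the three holds somewhere. As $K$ is infinite, some $\xi$ satisfies all three. Then \eqref{key1} gives $f=[\ell]_0=0$, and so $\M(\xi)=0$.

\subsection{The case where $T$ is scalar on $W$}

Suppose now that $T\beta=\lambda\beta$ for all $\beta\in W$. This case includes part (b). Since $T$ is invertible, $\lambda\neq0$. Put $y_a=\gamma_{ab}y^b$. Symmetry of $h$ and $\gamma$ gives
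\begin{equation}\label{conf}
h_{ab}=\lambda\gamma_{ab}+\lambda'y_ay_b,\qquad\lambda,\lambda'\in K,
\end{equation}
with $\lambda'=0$ in the Lagrange case. Take $w=3$.

Choose $\xi$ in the linear space $\{\beta\in W,\ \xi(S)=0\}$ such that
\[
\g^{-1}(\xi,\xi)\ne0,\qquad\gamma^{-1}(\beta,\beta)\ne0,\qquad\alpha\wedge\beta\ne0 .
\]
Each of these open conditions holds somewhere on that space:
\begin{itemize}
\item The space has dimension greater than $n$, so it is not totally null.
\item It projects onto $W$, on which $\gamma^{-1}$ is nondegenerate. In the Finsler case this uses $\gamma(y,y)=L\ne0$.
\item We may add to $\alpha$ any covector annihilating $y$. This achieves $\alpha\wedge\beta\ne0$ for any $\beta\ne0$ if $n\ge3$, and for $\beta(y)\ne0$ if $n=2$.
\end{itemize}

Since $\delta\gamma\in\M_2$, equation \eqref{conf} shows that $\delta\lambda,\delta\lambda'\in\M_3$ and that
\[
[\delta h_{ab}]_3=[\delta\lambda]_3\,\gamma_{ab}+[\delta\lambda']_3\,y_ay_b .
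\]
By \eqref{SV}, the left side vanishes on $\ker\beta$, where $\gamma$ has rank $n-1$. In the Lagrange case this gives $[\delta\lambda]_3=0$. In the Finsler case $n-1\ge2$, while $y_ay_b$ has rank one on $\ker\beta$; so both coefficients vanish.

Thus $[\delta h]_3=0$ and $X_a=0$. Since $\xi(S)=0$, equation \eqref{dN3} gives $[\delta N]_3=0$. Then \eqref{SV} gives $X_i=0$ and $[\delta g]_3=0$. The linearization of \eqref{ric} now says that
\begin{equation}\label{key2}
\mathcal S\,\delta N\in\M_4,\qquad[\mathcal S\,\delta N]_4=0 .
\end{equation}

Insert \eqref{dN}. The part containing $\sigma$ is an operator of order at most four applied to $\sigma$. At an arbitrary covector $(\hat\alpha,\hat\beta)$, its fourth--order symbol is a constant multiple of the skew symmetrization, in $a,b$ and in $i,j$, of
\[
\hat\beta_b\,\hat\alpha_j\,\hat\beta_i\,(T\hat\beta)_a,\qquad\text{where }(T\hat\beta)_a=\lambda\hat\beta_a+\lambda'\hat\beta(y)\,y_a .
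\]
The term in $\lambda$ cancels identically. The term in $\lambda'$ occurs only in the Finsler case. It is divisible by $\hat\beta(y)$, which is the symbol of $C-3$, and $(C-3)\sigma=0$. So this part equals an operator of order at most three applied to $\sigma$. Its class at weight $4$ vanishes, because $[\sigma]_1=\xi(S)[\ell]_0=0$.

There remains the part of \eqref{dN} containing $e_b\ell$. We have $\alpha\in W$, since in the Finsler case $\alpha(y)=\xi(S)=0$. Hence $T\alpha=\lambda\alpha$. Contracting \eqref{key2} as in \eqref{test} gives
\[
-\tfrac14\lambda\,\beta(q)\,\alpha(v)\,[\ell]_0=0\qquad(q\in\ker\alpha,\ v\in\ker\beta).
\]
Since $\alpha\wedge\beta\ne0$, we can choose $\beta(q)\neq0$ and $\alpha(v)\ne0$. Therefore $[\ell]_0=0$ and $\M(\xi)=0$. This completes the proof of Lemma \ref{nonchar}.

\subsection{Elimination of the metric}

Take $\xi$ from Lemma \ref{nonchar}. By Nakayama's lemma, $\gr\M$ is annihilated by a polynomial $\pi$ with $\pi(\xi)\ne0$. The module is graded, so we may take $\pi$ homogeneous, say of degree $r$. An operator $\Pi$ with symbol $\pi$ then maps $\M_s$ into $\M_{s+r-1}$. Hence $\Pi^j\ell\in\M_{j(r-1)}$ for every $j$.

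Give the submodule $D\ell$ the induced filtration. Its graded module lies in $\gr\M$, so it is finitely generated. Lift finitely many homogeneous generators to $D\ell$. Induction on $s$ then gives an $s_0$ such that every element of $D\ell\cap\M_s$ is obtained from $\ell$ by an operator of order at most $s+s_0$.

For $j>s_0$ it follows that $\Pi^j\ell$ is obtained from $\ell$ by an operator of order less than $jr$. Subtracting, we find an operator $\mathcal P$ with principal symbol $\pi^j$ and $\mathcal P\ell=0$. In the Lagrange case this contradicts Lemma \ref{free}.

In the Finsler case, divide to get $\mathcal P=\mathcal P_1(C-2)+\mathcal P_2$, where $\mathcal P_2$ does not involve $\pd_1$ and has order at most $jr$. Then $\mathcal P_2\ell=0$. The symbol of $C$ vanishes at $\xi$, because $\beta(y)=0$. So the symbol of $\mathcal P_2$ in degree $jr$ takes the value $\pi(\xi)^j\ne0$ at $\xi$. Thus $\mathcal P_2\ne0$, which again contradicts Lemma \ref{free}. Theorem \ref{B} is proved. \qed

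\section{Outlook and Conclusions}

In four dimensions the polarization functions of \cite{V} can always be set equal to one, and the metric need not be deformed to achieve this. The Schwarzschild solution, a pp--wave, or any string background realizes the canonical N--connection of every Finsler or Lagrange surface. It therefore also realizes the adapted frames and the N--curvature. The vertical frame transformations of \cite{V}, on the other hand, cannot in general be removed, by Theorem \ref{B}(b). Since every spacetime realizes every such connection, the existence of these variables places no local restriction on a four--dimensional gravitational field.

In dimension $2n\ge6$, exact modelling is a real restriction on the Finsler or Lagrange function. A generic function fails it for all Einstein metrics and all string backgrounds of the form \eqref{E} at once. Regularity is not the cause: choosing small algebraically independent Taylor coefficients gives real--analytic counterexample germs arbitrarily close to the Euclidean one.

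We have not classified the exceptional functions that do have exact models for $n\ge3$. In particular, Theorem \ref{B} says nothing about Riemannian Lagrangians, which are never transcendental. It also does not cover field equations written for a d--connection with torsion. In four dimensions, our argument does not decide whether the arc in Theorem \ref{A} can be replaced by an arbitrary compact disc in the base.

\begin{thebibliography}{99}
\bibitem{V} S. I. Vacaru, Finsler and Lagrange geometries in Einstein and string gravity, arXiv:0801.4958.
\bibitem{V2} S. I. Vacaru, Black holes, ellipsoids, and nonlinear waves in pseudo--Finsler spaces and Einstein gravity, arXiv:0905.4401.
\bibitem{V3} S. I. Vacaru, Spinor and twistor geometry in Einstein gravity and Finsler modifications, arXiv:1206.4012.
\bibitem{V4} S. I. Vacaru, General off--diagonal integrability of metric and nonmetric geometric flow and Finsler--Lagrange--Hamilton modified Einstein equations, arXiv:2603.16915.
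\bibitem{GV} J. D. E. Grant and J. A. Vickers, Block diagonalisation of four--dimensional metrics, Class. Quantum Grav. 26 (2009) 235014; arXiv:0809.3327.
\bibitem{DY} D. DeTurck and D. Yang, Existence of elastic deformations with prescribed principal strains and triply orthogonal systems, Duke Math. J. 51 (1984) 243--260.
\bibitem{BGY} R. L. Bryant, P. A. Griffiths and D. Yang, Characteristics and existence of isometric embeddings, Duke Math. J. 50 (1983) 893--994.
\bibitem{GY} J. B. Goodman and D. Yang, Local solvability of nonlinear partial differential equations of real principal type, manuscript (1988).
\bibitem{NM} G. Nakamura and Y. Maeda, Local smooth isometric embeddings of low--dimensional Riemannian manifolds into Euclidean spaces, Trans. Amer. Math. Soc. 313 (1989) 1--51.
\bibitem{Long} Z. Long, Smooth local isometric embeddings in dimension four, arXiv:2611.10598.
\bibitem{Ho} L. H\"ormander, On the theory of general partial differential operators, Acta Math. 94 (1955) 161--248.
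\bibitem{J} J. Johnson, K\"ahler differentials and differential algebra, Ann. of Math. 89 (1969) 92--98.
\bibitem{MA} R. Miron and M. Anastasiei, The Geometry of Lagrange Spaces: Theory and Applications (Kluwer, 1994).
\bibitem{Ha} R. S. Hamilton, The inverse function theorem of Nash and Moser, Bull. Amer. Math. Soc. 7 (1982) 65--222.
\bibitem{Se} R. T. Seeley, Extension of $C^\infty$ functions defined in a half space, Proc. Amer. Math. Soc. 15 (1964) 625--626.
\end{thebibliography}
\end{document}
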